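# A short proof of the characterization of the FC-definable regular languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson, Schweikardt and Freydenberger characterized the regular languages definable in the logic FC by expressions, by monoids and by automata. We give a short, self-contained proof of their full theorem. Beyond the basics of finite automata, it uses two textbook facts: commuting words have a common root, and first-order logic cannot distinguish long linear orders.

## 1. The theorem

Fix a finite alphabet $\Sigma$. The definitions are those of [TSF].

**The logic.** FC [FP] is first-order logic with atoms $x\doteq y\cdot z$, where each of $x,y,z$ is a variable, a letter, or the empty word $\varepsilon$. In a word $W$, variables range over the factors of $W$. An atom holds if its three entries denote factors of $W$ and the first is the concatenation of the other two.

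**Expressions.** $\mathrm{SF}(\mathcal R)$ is the smallest class of languages that contains $\{a\}$ for each $a\in\Sigma$ and $w^*$ for each $w\in\Sigma^*$, and is closed under union, complement and concatenation. It contains $\Sigma^*$ and all finite languages.

**Monoids.** Let $\eta:\Sigma^*\to M$ be the syntactic morphism of a regular language $L$. An element $g\in M$ is *periodic* if $g^k\ne g^{k+1}$ for all $k\ge1$. The *primitive root* of a nonempty word is the shortest word of which it is a power. The language $L$ is *group primitive* if, for each periodic $g$, all words in $\eta^{-1}(g)$ have the same primitive root. (These words are nonempty, since $1$ is not periodic.)

**Automata.** A *loop-step cycle* in a DFA consists of $n\ge2$ distinct states $q_0,\dots,q_{n-1}$ and nonempty words $u,v$ with different primitive roots, such that $q_i\cdot u=q_i$ and $q_i\cdot v=q_{(i+1)\bmod n}$ for all $i$.

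**Theorem 1** ([TSF]). *For a regular language $L\subseteq\Sigma^*$, the following are equivalent.*

1. *$L$ is definable in FC.*
2. *$L\in\mathrm{SF}(\mathcal R)$.*
3. *$L$ is group primitive.*
4. *The minimal DFA of $L$ has no loop-step cycle.*

### The previous proof and what is new

The only proof I know of is that of [TSF], and I compare with its simplified journal version. Two implications carry the difficulty.

**(1)⇒(4).** The proof in [TSF] quotes a theorem of Lynch [Ly] on addition. It interprets certain binary words in arithmetic, with nine cases for concatenation. It then transfers Ehrenfeucht–Fraïssé strategies along a morphism, using a unique factorization lemma and four further cases. It also quotes a primitivity theorem for words $x^iy^j$ and two game lemmas from [TF].

We treat arbitrary loop and step words, in an arbitrary context, in one step. We write the test word on a tape with blank gaps and show that a repeated factor crosses at most three gaps (Lemma 2). Equality of factors is then definable with addition (Lemma 3). This removes the binary special case, the morphism, the primitivity theorem and all games on words. The fact we need about addition is proved in full (Lemma 4).

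**(3)⇒(2).** The proof in [TSF] quotes the Place–Zeitoun characterization of the star-free closure of a prevariety [PZ]. Applying it takes an auxiliary prevariety, the Ginsburg–Spanier theorem on bounded regular languages, and an analysis of orbits.

We show that Schützenberger's classical induction [Sch] needs only one additional, elementary case. We give the whole induction, so even Schützenberger's theorem is not assumed.

**Credit.** The new ingredients are Lemmas 2 and 3 and the case distinction in Section 3. The plan of using rapidly growing blocks and reducing to addition is from [TSF]. Representing factors by intervals is from [FP]. Lemma 4 is a variant of Lynch's theorem. Its proof is the known collapse argument from database theory [PVV, BL], carried out with Cooper's test points [Co] and with powers of a large integer as in [KS]. Sections 4 and 5 condense the corresponding arguments of [TSF].

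### Facts used

- **(F1)** Two nonempty words commute if and only if they have the same primitive root [Lo, Proposition 1.3.2].
- **(F2)** A first-order sentence in the signature $\{<\}$ has the same truth value in all sufficiently large finite linear orders [Li, Theorem 3.6].

We also use that every element of a finite monoid has an idempotent power. In a minimal DFA, all states are reachable and pairwise distinguishable, and $\eta(x)=\eta(y)$ exactly when $x$ and $y$ act identically on the states.

## 2. A loop-step cycle prevents definability: (1)⇒(4)

Fix words $p,s,u,v$ with $uv\ne vu$. Put $z=uvu$ and $C=|pzs|$. For integers $N>4C$ and $\ell\ge1$, define
$$W_{N,\ell}=p\,B_1B_2\cdots B_\ell\,s,\qquad B_i=v\,u^{N^i}.$$
We call $p,B_1,\dots,B_\ell,s$ the *pieces* of this word. We compare it with the structure
$$\mathcal Z_{N,\ell}=(\mathbb Z,+,<,0,1,A),\qquad A=\{N,N^2,\dots,N^\ell\}.$$

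**Lemma 2.** *If a nonempty factor of $W_{N,\ell}$ occurs at two different places, then each of its occurrences meets at most four pieces.*

*Proof.* The word $z$ is not a factor of a power of $u$. Otherwise it would have period $|u|$, so its prefix $uv$ would equal its suffix $vu$.

Call a position of $W_{N,\ell}$ a *mark* if an occurrence of $z$ starts there. Let $b_1,\dots,b_{\ell+1}$ be the starting positions of $B_1,\dots,B_\ell,s$. Every occurrence of $z$ meets $p$, $s$, or the initial $v$ of some $B_j$. So every mark is within distance $C$ of some $b_j$. Call the marks within distance $C$ of $b_j$ *cluster $j$*. For $2\le j\le\ell$, cluster $j$ contains $b_j-|u|$.

Hence two consecutive marks are of one of two kinds:

- they lie in one cluster, and their distance is at most $2C$;
- they are the last mark of some cluster $j$ and the first of cluster $j+1$, and their distance is within $2C$ of $|B_j|$.

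Since $N>4C$, the numbers $0,|B_1|,\dots,|B_\ell|$ differ pairwise by more than $4C$. So a pair of the second kind is the only pair of consecutive marks at its distance.

An occurrence that meets five pieces contains some $B_{i-1}B_iB_{i+1}$. It therefore contains the copies of $z$ at $b_i-|u|$ and $b_{i+1}-|u|$, and all copies between them. Their marks include a pair of the second kind. A second occurrence of the same factor would give another pair of consecutive marks at the same distance, which is impossible. ∎

**Lemma 3.** *For every FC sentence $\varphi$ there is a first-order sentence $\psi$ such that, for all $N>4C$ and $\ell\ge1$,*
$$W_{N,\ell}\models\varphi\iff\mathcal Z_{N,\ell}\models\psi .$$

*Proof.* "Definable" will mean definable in $\mathcal Z_{N,\ell}$ by a formula independent of $N$ and $\ell$.

Write the pieces on a tape whose cells are the integers. Start $p$ at cell $-|p|$, start $vu^a$ at cell $a$ for each $a\in A$, and start $s$ at cell $C\max A$. Leave all other cells blank. Since $a+|vu^a|\le Ca<Na$, the pieces are disjoint and appear in their original order.

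For a letter $c$, the property "cell $x$ holds $c$" is definable. It is the disjunction of the conditions
$$x=j-|p|,\qquad \exists a{\in}A\ (x=a+j),\qquad x=C\max A+j,$$
$$\exists a{\in}A\ \exists k\ \bigl(0\le k<a\ \wedge\ x=a+|v|+|u|k+j\bigr),$$
where $j$ runs through the offsets, counted from $0$, at which $c$ occurs in $p$, $v$, $s$ and $u$, respectively.

An interval of cells $[x,y)$, with $x\le y$, *spells* the word obtained by erasing its blanks. The words spelled by intervals are exactly the factors of $W_{N,\ell}$. Two intervals *match* if both are entirely blank, or if they have the same length and the same contents cell by cell. Matching is definable, using addition.

**Claim.** Intervals $I$ and $I'$ spell the same word if and only if each can be cut into 15 consecutive, possibly empty, intervals so that corresponding intervals match.

The "if" direction is clear. Conversely, suppose they spell the same word. If it is empty, they match. If they cover the same occurrence, they differ only by blank margins, and three intervals suffice. Otherwise, by Lemma 2, each of the two occurrences is interrupted by blanks in at most three places. Cut the word at all of these at most six places. Each of the at most seven parts is written without interruption in both $I$ and $I'$. These parts, with the at most eight (possibly empty) blank stretches around them, give the required cuts. This proves the claim.

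So "$I$ and $I'$ spell the same word" is definable. Concatenation is then definable too: say that $I$ can be cut into two intervals that spell the same words as $I'$ and $I''$. Clearly "$I$ spells $\varepsilon$" and "$I$ spells the letter $c$" are definable.

To obtain $\psi$, replace each variable of $\varphi$ by an interval, that is, by a pair of integers $x\le y$. Replace each constant in an atom by an interval that is existentially quantified in front of that atom and required to spell the constant. Finally, replace each atom by the formula for concatenation. ∎

**Lemma 4.** *For every first-order sentence $\psi$ there are arbitrarily large $N$ such that $\psi$ has the same truth value in $\mathcal Z_{N,\ell}$ for all sufficiently large $\ell$.*

*Proof.* A *term* will mean an affine expression in the variables, with integer coefficients. A *restricted formula* is built from atoms $t>0$ and $d\mid t$, where $t$ is a term and the modulus $d$ is a fixed positive integer, using Boolean connectives and quantifiers $\exists y\in A$.

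*Step 1: every formula is equivalent to a restricted one, simultaneously for all finite nonempty $A$.*

Equality is expressible by inequalities, and $t\in A$ means $\exists y{\in}A\,(y=t)$. By induction, it suffices to treat $\exists x\,\theta(x,\bar w)$, where $\theta$ is restricted. Let $\bar y$ list the bound variables of $\theta$, renamed to differ from $x$ and $\bar w$.

Scale the atoms containing $x$ by positive integers (scaling moduli as well) so that $x$ always has coefficient $\pm e$, for a single $e\ge1$. Replace $ex$ by $x$ and add the conjunct $e\mid x$. We may thus assume that each inequality involving $x$ reads $x<t$ or $x>t$, with $t=t(\bar y,\bar w)$ in a finite set $T$ of terms. Add the term $0$ to $T$, and let $D\ge1$ be a common multiple of the moduli.

Fix $A$ and $\bar w$. Let $E$ be the finite nonempty set of values $t(\bar a,\bar w)$, where $t\in T$ and $\bar a$ is a tuple from $A$. Suppose $x$ is at distance more than $D$ from $E$, and move it by $D$ towards a nearest point of $E$. This changes the truth value of no atom, whatever values in $A$ the variables $\bar y$ take. So it does not change the truth value of $\theta$. By repeating the move, we see that if $\theta$ has a witness $x$, it has one within distance $D$ of $E$. Hence, with fresh variables $\bar y'$,
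$$\exists x\,\theta(x,\bar w)\iff\exists\bar y'{\in}A\ \bigvee_{t\in T}\ \bigvee_{|j|\le D}\theta\bigl(t(\bar y',\bar w)+j,\ \bar w\bigr).$$
The right side is restricted.

*Step 2: on powers of $N$, a restricted sentence sees only the order.*

Let $\psi$ be restricted. Take any $N\ge2$ that is a multiple of all its moduli and exceeds, for each of its terms, the sum of the absolute values of the coefficients (including the constant).

Give the variables values $y_i=N^{e_i}$ with $e_i\ge1$, and collect equal powers in a term:
$$t=c_0+c_1N+c_2N^2+\cdots .$$
Here $c_0$ is the constant of $t$, and for $e\geq1$, $c_e$ is the sum of the coefficients of those $y_i$ with $e_i=e$. The atom $d\mid t$ holds exactly when $d\mid c_0$. Since $\sum_e|c_e|<N$, the sign of $t$ is that of the last nonzero $c_e$, and $t=0$ if there is none.

So the truth value of each atom depends only on which relations $y_i<y_j$ hold. Replacing each atom by a Boolean combination of these relations turns $\psi$ into a sentence about the linear order $(A,<)$, independent of $\ell$. Now apply (F2). ∎

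**Proof of (1)⇒(4).** Suppose $\varphi$ defines $L$, and the minimal DFA has a loop-step cycle $q_0,\dots,q_{n-1}$ with words $u,v$. By (F1), $uv\ne vu$. Choose a word $p$ leading from the initial state to $q_0$, and a word $s$ accepted from exactly one of $q_0,q_1$.

The word $pB_1\cdots B_\ell$ leads to $q_{\ell\bmod n}$. So for every $N>4C$ and every positive multiple $\ell$ of $n$, exactly one of $W_{N,\ell}$ and $W_{N,\ell+1}$ satisfies $\varphi$. This contradicts Lemmas 3 and 4. ∎

## 3. From the monoid to an expression: (3)⇒(2)

For $x,y\in M$, write $x\preceq y$ if $y\in MxM$, that is, if $x$ is a factor of $y$. Write $x\prec y$ if $x\preceq y$ and $y\not\preceq x$. We need one standard property of finite monoids.

**Lemma 5.** *If $xy\preceq x$, then $xyM=xM$. Symmetrically, if $yx\preceq x$, then $Myx=Mx$.*

*Proof.* Write $x=axyb$. Then $x=a^kx(yb)^k$ for all $k\ge1$. Choosing $(yb)^k$ idempotent gives $x=x(yb)^k\in xyM$. ∎

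Let $L$ be group primitive. It is a finite union of sets $K_m=\eta^{-1}(m)$. We prove $K_m\in\mathrm{SF}(\mathcal R)$ for all $m\in M$, by induction along $\prec$.

### Case 1: $m\preceq g$ for some periodic $g$

We have $K_g\subseteq r^*$ for a nonempty word $r$. Since $\eta$ is onto, there are words $x,x'$ with $xK_mx'\subseteq r^*$. So there is a cyclic shift $t$ of $r$, determined by $|x|$, such that every word of $K_m$ has the form $t^iy$ with $y$ a prefix of $t$.

Choose $k\ge1$ with $\eta(t^k)$ idempotent. Consider the finitely many languages
$$\{t^iy\}\quad(0\le i<k),\qquad\qquad t^i(t^k)^*y\quad(k\le i<2k),$$
where $y$ is a prefix of $t$. They belong to $\mathrm{SF}(\mathcal R)$, they cover $K_m$, and $\eta$ is constant on each. So $K_m$ is the union of those that it meets.

### Case 2: no $g$ with $m\preceq g$ is periodic

Call a word $w$

- *small* if $\eta(w)\prec m$;
- *full* if $\eta(w)\preceq m\preceq\eta(w)$;
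- *bad* if $\eta(w)\not\preceq m$.

Every word is of exactly one kind. The empty word is not bad, and a word with a bad factor is bad. Write $[w]=K_{\eta(w)}$. By induction, $[w]\in\mathrm{SF}(\mathcal R)$ whenever $w$ is small.

**The set $\mathrm{Bad}$ of bad words is in $\mathrm{SF}(\mathcal R)$.** A shortest bad factor of a bad word is either a letter, or has the form $awb$ with $a,b\in\Sigma$ and neither $aw$ nor $wb$ bad.

In the second situation $w$ is small. Otherwise it is full, so $\eta(wb)\preceq m\preceq\eta(w)$, and Lemma 5 gives $\eta(w)\in\eta(wb)M$. Multiplying by $\eta(a)$ on the left shows $\eta(awb)\preceq\eta(aw)\preceq m$, although $awb$ is bad.

Thus $\mathrm{Bad}$ is the union of the finitely many languages
$$\Sigma^*a\Sigma^*\quad(a\text{ a bad letter}),\qquad\Sigma^*a[w]b\Sigma^*\quad(w\text{ small},\ awb\text{ bad}).$$

**Covering $K_m$.** For each $w\in K_m$ we construct $K\in\mathrm{SF}(\mathcal R)$ with $w\in K\subseteq K_m$. Since $M$ and $\Sigma$ are finite, the construction yields only finitely many different $K$, and $K_m$ is their union.

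The word $w$ is full and has no bad factor. Write $w=xw'$, where $x$ is its shortest full prefix. If $x=\varepsilon$, put $P=\{\varepsilon\}$. Otherwise $x=x'a$ with $a\in\Sigma$ and $x'$ small, and we put $P=[x']a$. In both cases $P\in\mathrm{SF}(\mathcal R)$ and $x\in P\subseteq[x]$.

If $w'$ is small, take $K=P[w']$.

Otherwise $w'$ is full. Let $y$ be its shortest full suffix, and define $S\in\mathrm{SF}(\mathcal R)$ with $y\in S\subseteq[y]$ symmetrically to $P$. Take
$$K=P\,\Sigma^*S\setminus\mathrm{Bad}.$$
Then $w\in K$. It remains to show that every $m'\in\eta(K)$ equals $m$.

Put $\alpha=\eta(x)$ and $\beta=\eta(y)$, and write $m'=\alpha c\beta$. We have $m'\preceq m\preceq\alpha$ and $m'\preceq m\preceq\beta$. By Lemma 5,
$$m'M=\alpha M,\qquad Mm'=M\beta .$$
The same equalities hold for $m$, because $m\in\eta(K)$. So $\alpha=md$ and $m=em'$ for some $d,e\in M$.

Put $h=dc\beta$. Then $m'=mh$ and $m=emh$, so $m=e^kmh^k$ for all $k$. Since $m\preceq\beta\preceq h$, the element $h$ is not periodic. Choose $k$ with $h^{k+1}=h^k$. Then
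$$m'=mh=e^kmh^{k+1}=e^kmh^k=m.$$
This proves (3)⇒(2). ∎

## 4. The two easy implications

**(4)⇒(3).** Suppose $g$ is periodic and $u,v\in\eta^{-1}(g)$ have different primitive roots. Choose $k\ge1$ with $g^k$ idempotent. As $g^k\ne g^{k+1}$, some state $q$ satisfies $q\cdot v^k\ne q\cdot v^{k+1}$.

The state $q\cdot v^k$ is fixed by $v^k$ but not by $v$. Its orbit under $v$ is therefore a cycle of at least two distinct states. Each of them is fixed by $v^k$, and hence by $u^k$. So $u^k$ and $v$ give a loop-step cycle. ∎

**(2)⇒(1).** For each $K\in\mathrm{SF}(\mathcal R)$ we construct an FC formula $\varphi_K(x)$ that holds, in any word, of exactly those factors $x$ that belong to $K$. Equations $x\doteq y_1\cdots y_k$ of any fixed length are expressible by quantifying the partial products, which are factors of $x$.

For $\{a\}$ use $x\doteq a$, and for $\varepsilon^*$ use $x\doteq\varepsilon$. For $w^*$, where $w=r^k$ is nonempty with primitive root $r$, use
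$$x\doteq\varepsilon\ \vee\ \exists y\,\exists z\,(z\doteq ry\ \wedge\ z\doteq yr\ \wedge\ x\doteq z^k).$$
By (F1), the first two equations in the parentheses have a common solution $y$ exactly when $z\in r^+$.

Union and complement correspond to $\vee$ and $\neg$. For a product $KK'$ use
$$\exists y\,\exists z\,\bigl(x\doteq yz\wedge\varphi_K(y)\wedge\varphi_{K'}(z)\bigr).$$
Finally, $L$ is defined by
$$\exists x\,\bigl(\varphi_L(x)\wedge\forall y\,\exists z\,\exists z'\ x\doteq zyz'\bigr),$$
since the second conjunct says that $x$ is the whole word. ∎

We have shown (1)⇒(4)⇒(3)⇒(2)⇒(1), which proves Theorem 1.

## 5. Deciding definability

For completeness, we derive the complexity result of [TSF].

**Corollary 6.** *Deciding whether the language of a given minimal DFA is FC-definable is PSPACE-complete.*

*Proof.* A regular language fails to be group primitive exactly when two distinct words of equal length have the same periodic image under $\eta$. Indeed, such words have different primitive roots. Conversely, take $g,u,v,k$ as in the proof of (4)⇒(3). The words $uvu^{k-1}$ and $vu^k$ have equal length and are distinct by (F1). Their common image $g^{k+1}$ is periodic, because $(g^{k+1})^j=g^{k+j}$ for $j\ge1$.

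A nondeterministic algorithm guesses two such words in parallel, letter by letter. It stores only their actions on the state set $Q$ and one bit recording whether they differ. A map $f:Q\to Q$ is periodic exactly when $f^{|Q|}\ne f^{|Q|+1}$. By Savitch's theorem, the problem is in PSPACE.

For hardness we use, as [TSF] do, the theorem of Cho and Huynh [CH]: it is PSPACE-complete to decide whether the transition monoid of a given minimal DFA has a periodic element. Add a new letter $c$ that fixes every state. The DFA stays minimal and its monoid is unchanged. If a word $w$ over the old alphabet has periodic image, then $cw$ and $wc$ are distinct words of equal length with that image. So the new language is group primitive exactly when the monoid has no periodic element. ∎

## References

[BL] M. Benedikt, L. Libkin. Relational queries over interpreted structures. *J. ACM* 47 (2000).

[CH] S. Cho, D. T. Huynh. Finite-automaton aperiodicity is PSPACE-complete. *Theoret. Comput. Sci.* 88 (1991).

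[Co] D. C. Cooper. Theorem proving in arithmetic without multiplication. *Machine Intelligence* 7 (1972).

[FP] D. D. Freydenberger, L. Peterfreund. The theory of concatenation over finite models. ICALP 2021. arXiv:1912.06110.

[KS] A. Krebs, A. V. Sreejith. Non-definability of languages by generalized first-order formulas over (ℕ,+). LICS 2012. arXiv:1204.6179.

[Li] L. Libkin. *Elements of Finite Model Theory*. Springer, 2004.

[Lo] M. Lothaire. *Combinatorics on Words*. Cambridge University Press, 1997.

[Ly] J. F. Lynch. On sets of relations definable by addition. *J. Symbolic Logic* 47 (1982).

[PVV] J. Paredaens, J. Van den Bussche, D. Van Gucht. First-order queries on finite structures over the reals. *SIAM J. Comput.* 27 (1998).

[PZ] T. Place, M. Zeitoun. Closing star-free closure. arXiv preprint, 2023.

[Sch] M.-P. Schützenberger. On finite monoids having only trivial subgroups. *Information and Control* 8 (1965).

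[TF] S. M. Thompson, D. D. Freydenberger. Generalized core spanner inexpressibility via Ehrenfeucht–Fraïssé games for FC. arXiv:2306.16364.

[TSF] S. M. Thompson, N. Schweikardt, D. D. Freydenberger. Characterization and decidability of FC-definable regular languages. *Logical Methods in Computer Science* 22(4), article 24 (2026). Conference version in LICS 2025. arXiv:2505.09772.
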